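# Dissipative symmetrizers and the stability of quasi-linear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the algebraic condition which decides whether a damped hyperbolic system stays stable when its coefficients are perturbed. We study

$$u_t=\sum_{\nu=1}^s\bigl(A_{0\nu}+\varepsilon A_{1\nu}(x,t,u,\varepsilon)\bigr)\frac{\partial u}{\partial x_\nu}+\bigl(B_0+\varepsilon B_1(x,t,u,\varepsilon)\bigr)u,\qquad u(x,0)=f(x).\tag{1.1}$$

The unknown has $n$ components, $A_{0\nu}$ and $B_0$ are constant matrices, and all functions are $2\pi$-periodic in $x$. We write $A_0(\omega)=\sum A_{0\nu}\omega_\nu$, define $A_1(\omega)$ likewise, and put $\operatorname{Re}X=(X+X^*)/2$. The $L_2$-norm $\|\cdot\|$ is taken with normalized measure.

**Assumption 1.1.** *The functions $f,A_{1\nu},B_1$ are smooth. For every $c$, each of their derivatives is bounded on $|u|\le c$, $t\ge0$, $0\le\varepsilon\le1$.*

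**Definition 1.1.** *We call (1.1) **stable** if to every $f$ there corresponds an $\varepsilon_0>0$, determined by bounds on finitely many derivatives, such that for $\varepsilon\le\varepsilon_0$ the solution is global and tends uniformly to zero.*

Kreiss, Ortiz and Reula [1] assume the *eigenvalue condition*: for all real $\omega$, the eigenvalues of $iA_0(\omega)+B_0$ have real part at most $-\delta<0$. They prove stability in two cases:

- $A_0(\omega)+\varepsilon A_1(\omega)$ has real semisimple eigenvalues of constant multiplicity;
- $A_{0\nu}$, $A_{1\nu}$ and $B_0$ are Hermitian.

We shall replace these alternatives by one weaker condition and prove a converse. Two quantities are involved. The first is

$$\alpha=\sup\{\operatorname{Re}\lambda:\ \lambda\text{ an eigenvalue of }iA_0(\omega)+B_0,\ \omega\in\mathbb Z^s\}.$$

The second, defined when $H>0$ and $HA$ is Hermitian, is

$$\gamma(H,A)=\max\Bigl\{\frac{\operatorname{Re}\langle HB_0v,v\rangle}{\langle Hv,v\rangle}:\ v\text{ an eigenvector of }A\Bigr\}.$$

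We call $H$ *dissipative* if this number is negative.

**Definition 1.2.** *A **symmetrizer of (1.1)** is a Hermitian matrix $H_0(\omega)+\varepsilon H_1(x,t,u,\omega,\varepsilon)$, $|\omega|=1$, such that $H_0>0$ and $(H_0+\varepsilon H_1)(A_0+\varepsilon A_1)$ is Hermitian. For every $c$, the matrices $H_0,H_1$ must be smooth with bounded derivatives when $|u|\le c$ and $\varepsilon\le\varepsilon(c)$.*

For the converse we must say which perturbations are allowed. Let $\mathcal V$ be a real linear space of matrices. A *symmetrizer of $\mathcal V$ at $A_*$* is a function $H(A)>0$, defined near $A_*$ in $\mathcal V$, with $H(A)A$ Hermitian.

**Definition 1.3.** *The space $\mathcal V$ is **admissible** if it contains $I$ and the $A_{0\nu}$, and has a smooth symmetrizer at every $A_0(\omega)$, $|\omega|=1$. The system (1.1) is **of class $\mathcal V$** if the $A_{1\nu}$ take values in $\mathcal V$. We set*

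$$\gamma_0=\sup_{|\omega|=1}\ \inf_H\ \gamma\bigl(H(A_0(\omega)),A_0(\omega)\bigr),$$

*where $H$ runs through the continuous symmetrizers of $\mathcal V$ at $A_0(\omega)$. Using only smooth symmetrizers gives a number $\gamma_\infty\ge\gamma_0$.*

Every space of Hermitian matrices containing $I$ and the $A_{0\nu}$ is admissible.

Sections 2 to 4 treat sufficiency, passing from constant to variable coefficients and then to nonlinear systems. Sections 5 and 6 construct destabilizing perturbations, and Section 7 compares $\gamma_0$ with $\gamma_\infty$. Together they give the following result.

**Main theorem.** *Let Assumption 1.1 hold.*

**I.** *Suppose that (1.1) has a symmetrizer, that $\alpha<\mu<0$, and that one of the following holds:*

*(a) the linearization at $u=0$ has a symmetrizer with $\gamma(H_0(\omega),A_0(\omega))<\mu$ for all $|\omega|=1$;*

*(b) $A_{1\nu}(x,t,0,\varepsilon)=0$ for all $\nu$.*

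*Then, for small $\varepsilon$, the problem is a contraction in a norm equivalent to the $L_2$-norm, and $|u(\cdot,t)|_\infty\le Ce^{\mu t}$. In particular, (1.1) is stable.*

**II.** *Let $\mathcal V$ be admissible and $\mu<\max(\alpha,\gamma_0)$. There are a linear system of class $\mathcal V$ with $B_1=0$, a smooth $f$ and a sequence $\varepsilon_j\to0$ such that $e^{-\mu t}\|u(\cdot,t)\|$ is unbounded for each $\varepsilon_j$. Moreover, if all systems of class $\mathcal V$ are stable, then $\alpha<0$ and $\gamma_0<0$.*

**III.** *Let $\mathcal V$ be admissible. If $\max(\alpha,\gamma_\infty)<\mu<0$, then Part I applies to every system of class $\mathcal V$. Furthermore, $\gamma_0=\gamma_\infty$ if for each unit $\omega$ one of the following holds:*

*(i) $\mathcal V$ consists of Hermitian matrices and is closed under squaring;*

*(ii) the multiplicities of the eigenvalues are constant near $A_0(\omega)$ in $\mathcal V$;*

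*(iii) $A_0(\omega)$ is a multiple of $I$;*

*(iv) $\dim\mathcal V\le3$.*

*In these cases all systems of class $\mathcal V$ are stable **if and only if** $\max(\alpha,\gamma_0)<0$, and this number is the optimal decay exponent as $\varepsilon\to0$.*

For the class of all Hermitian perturbations, the exact criterion is that $\alpha<0$ and $\operatorname{Re}\langle B_0v,v\rangle<0$ for every eigenvector $v$ of every $A_0(\omega)$, $|\omega|=1$. For real diagonal perturbations, the second condition becomes: each principal submatrix of $B_0$ belonging to a group of equal speeds has a positive diagonal Lyapunov matrix. For small data near a constant steady state of an autonomous symmetrizable system, case (b) shows that the eigenvalue condition alone suffices.

The Appendix shows that the eigenvalue condition for all frozen coefficients does not imply stability, and that "continuous" cannot be replaced by "smooth" in Part II. For a general admissible space with $\alpha<0$ and $\gamma_0<0\le\gamma_\infty$, the theorem does not decide stability.

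Adapted norms for such problems go back to [1] and to Hagstrom and Lorenz [2]. Faye and Rodrigues [3] treat strictly hyperbolic balance laws in one dimension. The closest recent work is that of Sroczinski [4], on autonomous balance laws in the whole space without a spectral gap, a setting we do not consider. His high frequency hypothesis corresponds to (a), but is imposed at all states near equilibrium. His necessity result concerns the constant coefficient linearization with constant multiplicities. Our Sections 2 and 3 follow the constructions of [1] and [4], and Section 4 uses the familiar interpolation between a decaying low norm and a growing high norm. For the role of the regularity of symmetrizers in well-posedness, see Métivier [5].

The principal new result is Part II. It resembles the necessity of scaled small gain conditions in robust control [6], [7], and its duality step is of that kind. There, however, the perturbations are general operators, while here only small smooth changes of the coefficients are available. Three further devices are borrowed: averaging over translated coefficients, as in Rowan's dynamo construction [8]; Glaeser's iterated closure, as in [9]; and the randomized Kaczmarz iteration [10].

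## 2. Systems with constant coefficients

Let $A$ be diagonalizable with real eigenvalues and eigenprojections $\Pi_j$, and put $B^A=\sum\Pi_jB_0\Pi_j$. Choose $Q$ with $i[A,Q]=B^A-B_0$. Conjugation by $I+Q/\xi$ turns $i\xi A+B_0$ into $i\xi A+B^A+O(1/|\xi|)$. Hence, for bounded $t$ and large real $\xi$,

$$e^{t(i\xi A+B_0)}=e^{it\xi A}e^{tB^A}+O(1/|\xi|).\tag{2.1}$$

If $H>0$ and $HA$ is Hermitian, the eigenspaces of $A$ are $H$-orthogonal. Thus $\gamma(H,A)$ is the least $\gamma$ with $\operatorname{Re}HB^A\le\gamma H$.

Write $M(\omega)=iA_0(\omega)+B_0$ and $\omega'=\omega/|\omega|$.

**Theorem 2.1.** *Let $H_0>0$ be smooth on the unit sphere with $H_0A_0$ Hermitian, and let $\mu>\alpha$. There are Hermitian matrices $\hat H(\omega)$, $\omega\in\mathbb Z^s$, with*

$$C^{-1}I\le\hat H\le CI,\qquad\operatorname{Re}\hat HM\le\mu\hat H.\tag{2.2}$$

*If $\gamma(H_0,A_0)<\mu$ on the sphere, we can also arrange that*

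$$\hat H(\omega)=H_0(\omega')+O(1/|\omega|).\tag{2.3}$$

*Proof.* The symmetrizer gives $|e^{tM}|\le Ce^{C|t|}$ uniformly in $\omega$. The matrices $e^{M(\omega)}$ therefore form a bounded set with spectral radii at most $e^\alpha$. Take $\alpha<\alpha'<\mu$. By Cramer's rule their resolvents are uniformly bounded on the circle of radius $e^{\alpha'}$, and Cauchy's formula gives $|e^{tM}|\le Ce^{\alpha't}$ for $t\ge0$. Thus

$$\hat H=\int_0^\infty e^{-2\mu t}e^{tM^*}e^{tM}\,dt\tag{2.4}$$

is uniformly bounded above and below, and $2\operatorname{Re}\hat H(M-\mu)=-I$.

For the second assertion, fix a unit vector $\omega_0$ and a basis in which $H_0(\omega_0)=I$. Put $A=A_0(\omega_0)$. The matrix $\operatorname{Re}(B^A-B_0)$ has zero diagonal blocks, so it equals $\operatorname{Re}(iSA)$ for some Hermitian $S$. Consequently

$$\operatorname{Re}(iSA_0+H_0B_0)<\mu H_0$$

at $\omega_0$, and hence near $\omega_0$. A partition of unity gives $S(\omega')$ for which this holds on the whole sphere. For large $|\omega|$ take $\hat H=H_0(\omega')+S(\omega')/|\omega|$. For the finitely many other $\omega$ keep (2.4). ∎

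## 3. Linear systems with variable coefficients

We turn to

$$w_t=(P_0+\varepsilon P_1+B_0)w+g,\qquad P_0=\sum A_{0\nu}\partial_\nu,\quad P_1=\sum a_\nu(x,t)\partial_\nu.\tag{3.1}$$

We use the basic pseudo-differential calculus [11]. Operators of order zero are bounded in $L_2$. Up to operators of one order less, products and adjoints have the product and adjoint symbols. All these bounds involve a fixed finite number of derivatives of the symbols.

**Lemma 3.1.** *Let $H_0+\varepsilon h$ be a symmetrizer of (3.1), and let $\hat H$ satisfy (2.2) and (2.3) for some real $\mu$. Put $H=\hat H(D)+\varepsilon\operatorname{Re}\operatorname{Op}(h)$. For small $\varepsilon$, the form $\|w\|_H^2=(Hw,w)$ is equivalent to $\|w\|^2$, and*

$$\frac d{dt}\|w\|_H^2\le(2\mu+K\varepsilon)\|w\|_H^2+C\|g\|\|w\|.$$

*The equivalence constants and $C$ depend only on $\hat H$. There is an integer $q=q(s)\ge2$ such that $K$ and the range of $\varepsilon$ involve only $x$-derivatives of $a_\nu,h,h_t$ of order less than $q$.*

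*Proof.* The equivalence follows from the boundedness of $\operatorname{Op}(h)$. In the derivative of $(Hw,w)$, the main term is

$$2\operatorname{Re}\bigl(\hat H(D)(P_0+B_0)w,w\bigr)\le2\mu(\hat H(D)w,w).$$

Apart from the term containing $g$ and forms of norm $O(\varepsilon)$, there remains $2\varepsilon\operatorname{Re}(Rw,w)$, where

$$R=H_0(D)P_1+(\operatorname{Re}\operatorname{Op}(h))(P_0+\varepsilon P_1).$$

Here we used (2.3), which makes $(\hat H(D)-H_0(D))P_1$ bounded. The principal symbol of $\varepsilon R$ is $i(H_0+\varepsilon h)(A_0+\varepsilon\sum a_\nu\omega_\nu)-iH_0A_0$. It is skew-Hermitian, so $\operatorname{Re}R$ is bounded, uniformly in $\varepsilon$. ∎

**Theorem 3.2.** *Under the hypotheses of Part I, let $a_\nu=A_{1\nu}(x,t,0,\varepsilon)$. There is $\mu'<\mu$ such that, for small $\varepsilon$ and in a norm uniformly equivalent to the $L_2$-norm, the solutions of (3.1) satisfy*

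$$\frac d{dt}\|w\|_H^2\le2\mu'\|w\|_H^2+C\|g\|\|w\|.\tag{3.2}$$

*Proof.* By compactness, the hypotheses remain true with a slightly smaller $\mu$. In case (a), combine Theorem 2.1 with Lemma 3.1. In case (b) we have $P_1=0$, and $H=\hat H(D)$ with (2.2) suffices. ∎

**Theorem 3.3.** *In both cases treated in [1], the hypotheses of Part I(a) hold for every $\mu\in(-\delta,0)$.*

*Proof.* Clearly $\alpha\le-\delta$. In the Hermitian case, $\omega=0$ gives $B_0\le-\delta I$, and we use the symmetrizer $I$.

In the case of constant multiplicities, $B^{A_0(\omega)}$ is smooth on the sphere. By (2.1), its eigenvalues have real part at most $-\delta$. Let $G(\omega)$ be the integral (2.4) with $B^{A_0(\omega)}$ in place of $M$. The eigenprojections $\Pi_j$ of $A_0+\varepsilon A_1$ are contour integrals of the resolvent, so they are smooth with bounded derivatives. Hence $\sum\Pi_j^*G\Pi_j$ is a symmetrizer. For an eigenvector $v$ of $A_0(\omega)$,

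$$\operatorname{Re}\langle H_0B_0v,v\rangle=\operatorname{Re}\langle GB^{A_0(\omega)}v,v\rangle<\mu\langle Gv,v\rangle=\mu\langle H_0v,v\rangle.\qquad∎$$

## 4. Nonlinear systems

Part I follows from Theorem 3.2 and the next result, in which the symmetrizer need not be dissipative.

**Theorem 4.1.** *If (1.1) has a symmetrizer and (3.2) holds for $a_\nu=A_{1\nu}(x,t,0,\varepsilon)$ with $\mu'<\mu<0$, then the conclusion of Part I holds.*

*Proof.* A symmetrizable quasi-linear system has a unique local smooth solution. It continues as long as it stays bounded in $C^1$, with values in a compact part of the domain of the symmetrizer [11, Ch. 5]. Thus an a priori estimate is enough.

Let $\|\cdot\|_p$ be the Sobolev norm of order $p$. Suppose that $|u|_{C^q}\le R$ on $[0,T]$, with $q$ from Lemma 3.1. Fix $\mu''\in(\mu',\mu)$.

The function $u$ solves (3.1) with $a_\nu=A_{1\nu}(x,t,0,\varepsilon)$ and

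$$g=\varepsilon\sum\bigl(A_{1\nu}(x,t,u,\varepsilon)-a_\nu\bigr)\partial_\nu u+\varepsilon B_1u.$$

Since $|\nabla u|$ is bounded, $\|g\|\le\varepsilon C(R)\|u\|$. For small $\varepsilon$, (3.2) gives

$$\frac d{dt}\|u\|_H^2\le2\mu''\|u\|_H^2,\qquad\|u\|\le Ce^{\mu''t}\|f\|.\tag{4.1}$$

Next let $p>r:=q+s$. For $|j|\le p$, the derivative $D^ju$ solves (3.1) with $a_\nu=A_{1\nu}(x,t,u(x,t),\varepsilon)$. The Moser commutator and composition estimates give $\|g\|\le\varepsilon C(p,R)\|u\|_p$.

Apply Lemma 3.1 with the symmetrizer of (1.1), taking $\hat H(\omega)=H_0(\omega')$ and $\hat H(0)=I$. Then (2.2) holds with some positive exponent depending only on $H_0$ and $B_0$. The equation bounds $u_t$ in $C^{q-1}$, which controls $h_t$. For $\varepsilon\le\varepsilon_0(p,R)$ we obtain

$$\|u\|_p\le Ce^{\Lambda t}\|f\|_p.\tag{4.2}$$

The constants $C,\Lambda$ in (4.1) and (4.2) are independent of $p$ and $R$.

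Choose $p$ so large that $(1-r/p)\mu''+\Lambda r/p\le\mu$. Sobolev's inequality and interpolation give

$$|u|_{C^q}\le C_p\|u\|^{1-r/p}\|u\|_p^{r/p}\le C_*e^{\mu t}\|f\|_p,$$

with $C_*$ independent of $R$ and $T$. Take $R=2C_*\|f\|_p+1$. The bound $R$ is then never reached, so the solution is global and the estimates hold for all $t$. ∎

If the symmetrizer of (1.1) itself satisfies the inequality in (a), we may use the matrix $\hat H$ of Theorem 2.1 in the proof of (4.2). This also gives contraction in a norm equivalent to $\|\cdot\|_p$, as in [1].

## 5. Short perturbations of the principal part

In this section there is one space variable $y\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider $d$ solutions of the same equation at once, that is, functions with values in $\mathbb C^n\otimes\mathbb C^d$. The equation does not couple the $d$ copies. We shall see that on suitable oscillating data it nevertheless imitates a large group of matrices which do couple them.

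Let $\Omega$ be an open ball in $\mathcal V$ with a smooth symmetrizer $G$ defined near its closure. At $A\in\Omega$, adjoints and unitarity in $\mathbb C^n$ refer to $\langle G(A)\cdot,\cdot\rangle$. These scalar products are uniformly equivalent.

**Definition 5.1.** *An **$\eta$-pulse at $A$** is a smooth function $a:\mathbb T\times[0,\tau]\to\mathcal V$, with $\tau\le\eta$, which vanishes near $t=0,\tau$ and whose derivatives of orders $0\le p\le1/\eta$ are bounded by $\eta$. Its operator $S$ maps $u(0)$ to $u(\tau)$ for $u_t=(A+a)u_y$.*

Integration by parts gives

$$\frac d{dt}\bigl(G(A+a)u,u\bigr)=O(\eta)\|u\|^2.\tag{5.1}$$

Hence $S^*S=I+O(\eta)$, and adding $B_0u$ to the equation changes $S$ by $O(\eta)$. A succession of $m$ pulses, each an $(\eta/m)$-pulse, is an $\eta$-pulse.

For positive integers $N=(N_1,\dots,N_L)$ and a function $F$ on $\mathbb T^L$, put

$$F^N(y)=F(N_1y,\dots,N_Ly).$$

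A statement holds *for lacunary $N$* if it holds whenever $N_1$ is large enough, $N_2$ is large enough in terms of $N_1$, and so on. Finitely many such statements hold simultaneously for lacunary $N$. In this iterated limit $\int F^N\to\int F$. This is clear for trigonometric polynomials, and follows by approximation for continuous functions and for indicators of cubes.

**Lemma 5.1.** *Let $E\subset\mathbb R^n$ be a subspace, $U\subset E$ a nonempty relatively open set, $\theta_1,\dots,\theta_L\in E$ and $\sigma>0$. For lacunary $N$ there is $D\in U$ with $\operatorname{dist}(N_lD-\theta_l,2\pi\mathbb Z^n)<\sigma$ for all $l$.*

*Proof.* The image of $E$ in $\mathbb T^n$ is totally bounded. So there is $R$ such that one ball of radius $R$ in $E$, and by translation every such ball, has $\sigma$-dense image in it. For large $N_1$, the set $N_1U$ contains such a ball. The $D\in U$ satisfying the first inequality then form a nonempty open set. Repeat the argument with this set and $N_2$, and so on. ∎

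**Lemma 5.2.** *Let $A\in\Omega$ and $K\in\{I,A\}$. Let $c(k_1,\dots,k_{l-1})$ be smooth and real, and let $O=\exp(cK\,\partial/\partial k_l)$. Given $\eta>0$ and finitely many continuous $F:\mathbb T^L\to\mathbb C^n$, there is, for lacunary $N$, an $\eta$-pulse at $A$ with $\|SF^N-(OF)^N\|\le\eta$ for all these $F$.*

*Proof.* Choose a basis with $A=\operatorname{diag}(\lambda_j)$ and $K=\operatorname{diag}(\kappa_j)$. Then $(OF)_j(k)=F_j(k+\kappa_jc\,e_l)$.

Let $\sigma>0$. Choose finitely many disjoint closed cubes $Q_r\subset\mathbb T^{l-1}$, of total measure greater than $1-\sigma$, and constants $c_r$ with $|c-c_r|<\sigma$ on $Q_r$. Choose smooth cut-offs $\varphi_r$ with disjoint supports and $\varphi_r=1$ near $Q_r$. For $l=1$, take just $\varphi_1=1$. For lacunary $(N_1,\dots,N_{l-1})$, the sets

$$Y_r=\{y:(N_1y,\dots,N_{l-1}y)\in Q_r\}$$

have total measure greater than $1-\sigma$. Fix these integers.

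Let $\chi\ge0$ be smooth, supported in $(0,\tau_0)$, with integral one. On an interval of length $\tau\in(\tau_0,2\tau_0)$ put

$$a=\chi(t)\sum_r\beta_r\varphi_r(N_1y,\dots,N_{l-1}y)K,\qquad|\beta_r|<\beta_0.$$

Take first $\tau_0$ and then $\beta_0$ so small that:

- $a$ is an $\eta$-pulse;
- the characteristics ending in $Y_r$ remain where $\varphi_r=1$;
- the numbers $D_{rj}=\lambda_j\tau+\kappa_j\beta_r$ satisfy $|N_mD_{rj}|<\sigma$ for $m<l$.

On $Y_r$ we then have exactly $(SF^N)_j(y)=F_j^N(y+D_{rj})$.

For lacunary $(N_l,\dots,N_L)$, Lemma 5.1 lets us choose $\tau$ and the $\beta_r$ so that, modulo $2\pi$ and up to errors $\sigma$,

$$N_m\lambda_j\tau\equiv0\ \ (m\ge l),\qquad N_l\kappa_j\beta_r\equiv\kappa_jc_r,\qquad N_m\kappa_j\beta_r\equiv0\ \ (m>l).$$

By uniform continuity, $SF^N-(OF)^N$ is uniformly small on $\bigcup Y_r$ when $\sigma$ is small. The complement has measure less than $\sigma$, and there each component of either function is bounded by $\max|F_j|$. ∎

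**Definition 5.2.** *A **$\delta$-frame** is a trigonometric polynomial $W:\mathbb T^L\to U(d)$ of the form $W=e^{ik_L}W'(k_1,\dots,k_{L-1})$ with the following property. For each skew-Hermitian $d\times d$ matrix $X$ there is a smooth real vector field*

$$Y=\sum_lc_l(k_1,\dots,k_{l-1})\frac\partial{\partial k_l}\quad\text{with}\quad\|YW-WX\|\le\delta|X|.\tag{5.2}$$

Here we use the Hilbert–Schmidt norm.

**Lemma 5.3.** *For every $d$ and $\delta>0$ there is a $\delta$-frame.*

*Proof.* Let $p_1,\dots,p_{L-1}$ be independent, uniformly distributed orthogonal projections of rank one in $\mathbb C^d$. Put

$$R_0=I,\qquad R_l=e^{ik_lp_l}R_{l-1},\qquad W'=R_{L-1}.$$

For $l<L$ we have $\partial W/\partial k_l=WZ_l$, where $Z_l=iR_{l-1}^{-1}p_lR_{l-1}$ has norm one and depends only on $k_1,\dots,k_{l-1}$. Define

$$X_0=X,\qquad c_l=\operatorname{Re}\operatorname{tr}(Z_l^*X_{l-1}),\qquad X_l=X_{l-1}-c_lZ_l,$$

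and $c_L=0$. The field $Y$ has the required form, and $YW-WX=-WX_{L-1}$.

For fixed $k$ and $p_1,\dots,p_{l-1}$, the projection $-iZ_l$ is uniformly distributed. Rank one projections span the Hermitian matrices. So the conditional mean of $c_l^2$ is at least $\kappa|X_{l-1}|^2$, with $\kappa=\kappa(d)>0$. Since $|X_l|^2=|X_{l-1}|^2-c_l^2$, the mean of $\|X_{L-1}\|^2$ is at most $(1-\kappa)^{L-1}|X|^2$.

Sum over an orthonormal basis of the skew-Hermitian matrices $X$. For some choice of the $p_l$, the sum is at most $d^2(1-\kappa)^{L-1}$. As $X_{L-1}$ is linear in $X$, this gives (5.2) for large $L$. ∎

For $Z\in\mathbb C^n\otimes\mathbb C^d$ we write $WZ$ for $(I\otimes W)Z$. Solution operators act on each of the $d$ copies.

**Definition 5.3.** *A unitary matrix $V$ on $\mathbb C^n\otimes\mathbb C^d$ is **attainable at $A$** if for every $\eta>0$ there is $\delta>0$ such that, for every $\delta$-frame $W$ and for lacunary $N$, some $\eta$-pulse at $A$ satisfies*

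$$\|S(WZ)^N-(WVZ)^N\|\le\eta|Z|\quad\text{for all }Z.$$

**Lemma 5.4.** *The matrices attainable at $A$ form a compact group. It contains $e^{K\otimes X}$ for $K\in\{I,A\}$ and all skew-Hermitian $X$.*

*Proof.* Take $Y$ as in (5.2). It is divergence free, so $e^{tKY}$ is unitary. Differentiating $e^{(1-t)KY}We^{tK\otimes X}Z$ in $t$ gives

$$\|e^{KY}WZ-We^{K\otimes X}Z\|\le C\delta|X||Z|.$$

In an eigenbasis of $A$, the operator $e^{KY}$ composes each component with a flow of $Y$. This flow is a uniform limit of finite compositions of flows of the fields $c_l\,\partial/\partial k_l$. Therefore $e^{KY}WZ$ is approximated uniformly by applying finitely many operators of the type in Lemma 5.2. Apply that lemma to each factor, with $Z$ running through a basis, and join the pulses. This shows that $e^{K\otimes X}$ is attainable.

Joining pulses also shows that products of attainable matrices are attainable. Limits are attainable by the definition. A closed subsemigroup of a compact group is a group. ∎

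We need a fact about real analytic curves $A(c)$ in $\Omega$; compare [12, Ch. II]. The eigenvalues are real for real $c$, so their Puiseux series contain no fractional powers. The eigenprojections are then meromorphic at $c=0$. They are bounded for real $c$, being orthogonal for $G(A(c))$, and hence they are analytic. Thus near $c=0$,

$$A(c)=U(c)\Lambda(c)U(c)^{-1},\tag{5.3}$$

with $U$ and the real diagonal matrix $\Lambda$ analytic.

**Lemma 5.5.** *Let $A(c)$ be such a curve. If $V_c$ is attainable at $A(c)$ for small $c>0$ and $V_c\to V$ as $c\to0$, then $V$ is attainable at $A(0)$.*

*Proof.* Given $\eta$, let $\chi$ increase smoothly from $0$ to $1$ on $[0,\eta/3]$ and be constant near the endpoints. To pass from $A(0)$ to $A(c)$ we use

$$u_t=(1+b(t))A(c\chi(t))u_y,$$

with $b$ small and compactly supported in $(0,\eta/3)$. The substitution $u=U(c\chi)z$ diagonalizes this equation, up to a term of order zero whose time integral is $O(c)$. The solution operator is therefore

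$$U(0)e^{D\partial_y}U(0)^{-1}+O(c),\qquad D=\int(1+b)\Lambda(c\chi)\,dt,$$

with the error measured in operator norm.

Let $E$ be the span of the matrices $\Lambda(c\chi(t))$. The map $b\mapsto\int b\Lambda(c\chi)\,dt$ is onto $E$. So, however small $b$ is required to be, $D$ covers an open subset of $E$. Given $W$, Lemma 5.1 with all $\theta_l=0$ provides, for lacunary $N$, a function $b$ for which $U(0)e^{D\partial_y}U(0)^{-1}$ changes the functions $(WZ)^N$, $|Z|\le1$, as little as we please. The passage back to $A(0)$ is treated in the same way.

Fix $c$ so small that the errors $O(c)$, the difference $V_c-V$, and the derivatives of $A(c\chi)-A(0)$ up to order $1/\eta$ are all much smaller than $\eta$. Take $\delta$ from the attainability of $V_c$, also with a tolerance much smaller than $\eta$. The passage to $A(c)$, the pulse for $V_c$ and the passage back together form the required pulse. ∎

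Let $M_d$ denote the complex $d\times d$ matrices and $\mathfrak{sl}_d$ those of trace zero.

**Theorem 5.6.** *Let $A_*\in\Omega$, and choose a basis with $G(A_*)=I$. There is a complex matrix algebra $\mathfrak A$, closed under adjoints and containing $I$ and $A_*$, such that:*

*(1) for $d\ge3$ and every skew-Hermitian $Y\in\mathfrak A\otimes\mathfrak{sl}_d$, the matrix $e^Y$ is attainable at $A_*$;*

*(2) every $H_*>0$ which commutes with $\mathfrak A$ is the value at $A_*$ of a continuous symmetrizer of $\mathcal V$.*

*Proof.* For $A\in\Omega$, let $\mathfrak A_0(A)$ be the algebra generated by $I$ and $A$. Let $\mathfrak A_{j+1}(A)$ be generated by all limits of sequences $K_m\in\mathfrak A_j(A_m)$ with $A_m\to A$. These algebras increase with $j$. They are closed under the adjoint at $A$, because $G$ is continuous.

An element of a generated algebra is a combination of at most $n^2$ products of at most $n^2$ generators. By the Tarski–Seidenberg theorem, the sets $\{(A,K):K\in\mathfrak A_j(A)\}$ are therefore semialgebraic.

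*The recursion stops.* We show by induction on $r$ that if $\dim\mathfrak A_{2r+1}(A)\le r$, then $\mathfrak A_j(A)$ is independent of $j\ge2r+1$. The case $r=0$ is vacuous. Suppose that $\dim\mathfrak A_{2r+3}(A)\le r+1$. Taking limits of subspaces shows that $\dim\mathfrak A_{2r+2}(A')\le r+1$ for all $A'$ near $A$. At such a point, either the induction hypothesis applies or $\dim\mathfrak A_{2r+1}(A')=r+1$. In both cases $\mathfrak A_{2r+1}(A')=\mathfrak A_{2r+2}(A')$. The recursion is local, so it is stationary near $A$.

Put $\mathfrak A(A)=\mathfrak A_{2n^2+1}(A)$ and $\mathfrak A=\mathfrak A(A_*)$. Since the recursion has stopped, the family $\mathfrak A(A)$ has closed graph.

*Property (1).* Let $\mathfrak g(A)$ be the Lie algebra of the group in Lemma 5.4. It consists of the skew-adjoint elements of its complexification. Let $\mathfrak K(A)$ be the space of matrices $K$ with

$$K\otimes\mathfrak{sl}_d\subset\mathfrak g(A)+i\mathfrak g(A).$$

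It contains $I$ and $A$. For matrix units with distinct indices $p,q,r$,

$$[K\otimes E_{pq},K'\otimes E_{qr}]=KK'\otimes E_{pr},\qquad[KK'\otimes E_{pr},I\otimes E_{rp}]=KK'\otimes(E_{pp}-E_{rr}).$$

Hence $\mathfrak K(A)$ is an algebra, and it contains $\mathfrak A_0(A)$.

Suppose that $\mathfrak A_j\subset\mathfrak K$ throughout $\Omega$, and let $K$ be one of the limits generating $\mathfrak A_{j+1}(A)$. The curve selection lemma [13, Prop. 8.1.13] says that a point in the closure of a semialgebraic set is the value at $c=0$ of an analytic curve which lies in the set for $c>0$. We obtain an analytic curve $(A(c),K(c))$ through $(A,K)$ with $K(c)\in\mathfrak A_j(A(c))$ for $c>0$.

Write $K(c)=K_1(c)+iK_2(c)$, with both parts self-adjoint at $A(c)$. They are continuous at $c=0$ and belong to $\mathfrak K(A(c))$ for $c>0$. Apply Lemma 5.5 to $e^{K_m(c)\otimes X}$, for $m=1,2$ and all skew-Hermitian $X$ of trace zero. It gives $K\in\mathfrak K(A)$. By induction, $\mathfrak A\subset\mathfrak K(A_*)$.

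*Property (2).* Let $\mathcal U(A)$ be the compact group of unitary elements of $\mathfrak A(A)$. Let $\Phi(A)$ be the space of Hermitian forms invariant under $\mathcal U(A)$. Since $e^{itA}\in\mathcal U(A)$, the matrix $HA$ is Hermitian for every $H\in\Phi(A)$. Also $H_*\in\Phi(A_*)$.

Let $A_m\to A$ and $H\in\Phi(A)$. Averaging $H$ over $\mathcal U(A_m)$ gives $H_m\in\Phi(A_m)$. The groups are uniformly bounded, and by the closed graph property all limits of their elements lie in $\mathcal U(A)$. Hence $H_m\to H$, which means that $\Phi$ is lower semicontinuous.

Michael's theorem [14] says that a lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection through any point of its graph. A selection of $\Phi$ through $(A_*,H_*)$ is positive near $A_*$ and is the required symmetrizer. ∎

## 6. Construction of unstable systems

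**Theorem 6.1.** *Let $A_*\in\Omega$, and suppose that $\gamma(H(A_*),A_*)\ge\mu$ for every continuous symmetrizer of $\mathcal V$ at $A_*$. For every $\eta>0$ there is a smooth $a:\mathbb T\times[0,\infty)\to\mathcal V$, with all derivatives bounded and those of order at most $1/\eta$ bounded by $\eta$, such that*

$$u_t=(A_*+a)u_y+B_0u\tag{6.1}$$

*has a smooth solution with $\limsup_{t\to\infty}t^{-1}\log\|u\|\ge\mu-\eta$.*

*Proof.* Replacing $B_0$ by $B_0-\mu I$, we may assume that $\mu=0$. We also assume that $\eta$ is small and $G(A_*)=I$. Put $B=B^{A_*}$ and $d=n+2$. Let $\mathfrak A'$ be the commutant of the algebra in Theorem 5.6.

Fix $T>2$ with

$$\log(32d^2)\le\eta(T-1).\tag{6.2}$$

By a *program* we mean a finite succession of $\eta$-pulses and intervals on which $a=0$, of total length between $T-1$ and $T+1$. By (5.1), the solution operators of (6.1) for all programs are bounded by one constant $C_T$. Fix $\sigma\in(0,1)$ with

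$$2\sigma(C_T+2)^{nd-1}<2^{-nd}.\tag{6.3}$$

*Step 1. A vector which does not decay.* By the hypothesis and Theorem 5.6(2), the largest eigenvalue of $\operatorname{Re}HB$ is nonnegative for every $H>0$ in $\mathfrak A'$. By continuity, the same holds for $H\ge0$.

Apply the minimax theorem to $\operatorname{Re}\operatorname{tr}(HBX)$, where $H\in\mathfrak A'$ and $X\in M_n$ are nonnegative with trace one. It gives such an $X$ with

$$\operatorname{Re}\operatorname{tr}(HBX)\ge0\quad\text{for all }H\ge0\text{ in }\mathfrak A'.$$

Regard $Z=X^{1/2}$ as a unit vector of $\mathbb C^n\otimes\mathbb C^n$. For $h>0$ and $R\in\mathfrak A'$,

$$|R(I+hB)Z|^2\ge|RZ|^2+2h\operatorname{Re}\operatorname{tr}(R^*RBX)\ge|RZ|^2.$$

Thus $R(I+hB)Z\mapsto RZ$ is a well-defined contraction on the subspace $\mathfrak A'(I+hB)Z$. Extend it by zero on the orthogonal complement. Both subspaces are invariant under $\mathfrak A'$, so the extension commutes with $\mathfrak A'\otimes I$. By the double commutant theorem it belongs to $\mathfrak A\otimes M_n$.

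By polar decomposition, a contraction in this finite dimensional algebra is the mean of two unitary elements $e^{Y_\pm}$, with $Y_\pm\in\mathfrak A\otimes M_n$ skew-Hermitian. Embed the second factor $\mathbb C^n$ in $\mathbb C^d$. Subtract from $Y_\pm$ the matrix $(\operatorname{tr}_2Y_\pm)\otimes E_{dd}$, where $\operatorname{tr}_2$ is the trace over the second factor. The results lie in $\mathfrak A\otimes\mathfrak{sl}_d$ and act as before on $\mathbb C^n\otimes\mathbb C^n$. Theorem 5.6(1) therefore gives attainable matrices $V_\pm$ with

$$\Gamma(I+hB)Z=Z,\qquad\Gamma=\tfrac12(V_++V_-).$$

Take $h=T/m$. Since $\Gamma$ is a contraction and $\Gamma e^{hB}Z-Z=O(h^2)$, a telescoping sum bounds $(\Gamma e^{hB})^mZ-Z$ by $Ce^{T|B|}Th$. Fix $m$ so large that

$$|(\Gamma e^{hB})^mZ-Z|\le\sigma/2.\tag{6.4}$$

*Step 2. Realization by programs.* The matrix $(\Gamma e^{hB})^m$ is the mean of $2^m$ products of factors $V_\pm$ and $e^{hB}$. Choose a $\delta$-frame $W$ with $\delta$ so small that $V_\pm$ are realized, in the sense of Definition 5.3, with the accuracy needed for these finitely many products. The term $B_0u$ is negligible during the pulses, since they can be taken arbitrarily short.

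The factor $e^{hB}$ is realized by taking $a=0$ for a time $h'$ close to $h$. Indeed, for lacunary $N$ all frequencies of $W^N$ exceed $N_L/2$. By (2.1), the evolution on them is $e^{h'A_*\partial_y}e^{h'B}+O(1/N_L)$. By Lemma 5.1, we can take $h'$ arbitrarily close to $h$ with $N_lh'\lambda$ almost in $2\pi\mathbb Z$ for every $l$ and every eigenvalue $\lambda$ of $A_*$. The first factor then has arbitrarily little effect.

In view of (6.4), for lacunary $N$ there is a mean $\bar S$ of operators of programs, with lengths within $1/2$ of $T$, such that

$$\|\bar S(WZ)^N-(WZ)^N\|\le\sigma.\tag{6.5}$$

*Step 3. Reduction to one Fourier mode.* For an operator $S$ on $L_2(\mathbb T;\mathbb C^n)$, let $[S]$ be the matrix which maps $z$ to the Fourier coefficient of $S(ze^{iN_Ly})$ at frequency $N_L$.

Let $J$ be the isometry $Z'\mapsto(WZ')^N$, and put $\mathcal M=J^*\bar SJ$. The operator norm of $\mathcal M$ is at most $C_T$, and $|\mathcal MZ-Z|\le\sigma$ by (6.5). If $w_{rj}$ are the entries of $(W')^N$, the $n\times n$ blocks of $\mathcal M$ are

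$$\mathcal M_{j'j}=\sum_{r=1}^d[\overline{w_{rj'}}\,\bar S\,w_{rj}].$$

An entry of $W'$ has modulus at most one. So it can be written as $2\cos b_1+2i\cos b_2$, with $b_1,b_2$ smooth and real on $\mathbb T^{L-1}$. It is thus a sum of four functions $e^{ib}$ with coefficients of modulus one.

Use Lemma 5.2 with $K=I$, $l=L$ and $c=\pm b$. It gives pulses with operators $P_b,Q_b$ such that, with any prescribed accuracy,

$$P_b(ze^{iN_Ly})\approx e^{ib^N}ze^{iN_Ly},\qquad Q_b(e^{ib^N}ze^{iN_Ly})\approx ze^{iN_Ly}.$$

Since $Q_b^*Q_b$ is close to $I$, also $Q_b^*(ze^{iN_Ly})\approx e^{ib^N}ze^{iN_Ly}$. Hence $[e^{-i\tilde b^N}\bar Se^{ib^N}]$ is arbitrarily close to $[Q_{\tilde b}\bar SP_b]$.

Now fix a lacunary $N$ meeting all these finitely many requirements. We obtain a matrix $\mathcal M'$ within $\sigma$ of $\mathcal M$, each of whose blocks is a finite sum

$$\mathcal M'_{j'j}=\sum_\iota c_\iota[S_\iota],\qquad\sum_\iota|c_\iota|\le16d,\tag{6.6}$$

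where the $S_\iota$ are operators of programs. The least singular value of $\mathcal M'-I$ is at most $2\sigma$. By (6.3), $|\det(\mathcal M'-I)|<2^{-nd}$. So $\mathcal M'$ has an eigenvalue $\rho$ with $|\rho|\ge1/2$.

*Step 4. Iteration.* Let $(\phi_1,\dots,\phi_d)$ be a corresponding left eigenvector, and define

$$\ell(u)=\max_j|\phi_j\hat u(N_L)|.$$

Let $S^\theta$ be the operator of the translated program $a(y+\theta,t)$. Averaging over $\theta\in\mathbb T$ removes all coupling between different Fourier modes. Thus, for every $u$,

$$\int\widehat{S^\theta u}(N_L)\,d\theta=[S]\hat u(N_L).$$

Insert this and (6.6) into

$$\rho\,\phi_j\hat u(N_L)=\sum_{j'}\phi_{j'}\mathcal M'_{j'j}\hat u(N_L).$$

It follows that for every $u$, some translate of one of our finitely many programs satisfies

$$\ell(S_\iota^\theta u)\ge\frac{\ell(u)}{32d^2}.$$

Start with $u=ze^{iN_Ly}$, where $\ell(u)>0$, and choose such programs one after another. The resulting coefficient $a$ is smooth and has the stated bounds. At the end $t_\nu\ge\nu(T-1)$ of the $\nu$-th program, (6.2) gives

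$$\|u(t_\nu)\|\ge c\,(32d^2)^{-\nu}\ge c\,e^{-\eta t_\nu}.\qquad∎$$

*Proof of Part II.* Put $\beta=\max(\alpha,\gamma_0)$ and $\varepsilon_j=4^{-j}$. We first construct perturbations $a^{(j)}_\nu(x,t)\in\mathcal V$ of the $A_{0\nu}$ with these properties:

- all derivatives are bounded;
- those of order at most $j$ are bounded by $\varepsilon_j^{j+1}$;
- some smooth solution has growth exponent greater than $\beta-\varepsilon_j$.

If $\beta=\alpha$, take $a^{(j)}_\nu=0$ and a Fourier mode. Otherwise choose a unit $\omega$ at which the infimum in Definition 1.3 exceeds $\beta-\varepsilon_j/2$. Choose $m\in\mathbb Z^s$ with $m/|m|$ close to $\omega$, and put $A_*=|m|A_0(\omega)$. Symmetrizers at $A_*$ and at $A_0(\omega)$ correspond by scaling, so Theorem 6.1 applies with $\mu=\beta-\varepsilon_j/2$. Set

$$a^{(j)}_\nu=\frac{m_\nu}{|m|^2}\Bigl(A_*-A_0(m)+a(\langle m,x\rangle,t)\Bigr).$$

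For functions of $y=\langle m,x\rangle$, the perturbed system is (6.1). The bounds hold if we first take $m/|m|$ close enough to $\omega$ and then take $\eta$ small enough.

Let $\psi$ be smooth and supported in $(1/2,2)$, with $\psi(1)=1$. Then

$$A_{1\nu}(x,t,\varepsilon)=\sum_j\varepsilon_j^{-1}\psi(\varepsilon/\varepsilon_j)\,a_\nu^{(j)}(x,t)$$

satisfies Assumption 1.1. Take $B_1=0$. For $\varepsilon=\varepsilon_j$ with $j$ large, some solution has exponent greater than the given $\mu<\beta$.

For each such $j$, the data for which $e^{-\mu t}\|u\|$ is bounded form a proper subspace of $C^\infty$. This subspace is a countable union of closed sets, each with empty interior. By Baire's theorem, one $f$ lies outside all these subspaces.

Finally, suppose that $\beta\ge0$ and take $B_1=I$. This multiplies the solutions by $e^{\varepsilon_jt}$ and makes the exponents positive. The same argument gives one $f$ with unbounded solutions for a sequence $\varepsilon_j\to0$. So this system is not stable. ∎

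## 7. Classes with an exact criterion

*Proof of Part III.* Let $\gamma_\infty<\mu$. At each $A_0(\omega)$ there is a smooth symmetrizer with $\gamma<\mu$. This inequality persists for nearby $\omega$, because limits of unit eigenvectors are eigenvectors. With finitely many such symmetrizers $H^{(r)}$ and a partition of unity on the sphere, the matrix

$$\sum_r\varphi_r(\omega)H^{(r)}\bigl(A_0(\omega)+\varepsilon A_1(\omega)\bigr)$$

is a symmetrizer of (1.1) which satisfies (a). This proves the first assertion.

Now let $H$ be a continuous symmetrizer at $A_*=A_0(\omega)$, and put $H_*=H(A_*)$. In each case we construct a smooth symmetrizer with the same value at $A_*$.

(i) Symmetrizing a Hermitian matrix means commuting with it. The space $\mathcal V$ contains all real functions of its elements. By polarization it contains $KK'+K'K$, and hence $KK'K$, whenever it contains $K$ and $K'$.

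Let $\Pi\in\mathcal V$ be an eigenprojection of $A_*$ and let $K\in\Pi\mathcal V\Pi$. For small $c\ne0$, the matrix $H(A_*+cK)$ commutes with $A_*+cK$ and with its spectral projection $\Pi$. It therefore commutes with $K$. Letting $c\to0$, we see that $H_\Pi=H_*\Pi$ commutes with $\Pi\mathcal V\Pi$.

Conversely, let positive matrices $H_\Pi$ on the ranges of the $\Pi$ be given, commuting with $\Pi\mathcal V\Pi$. For $A$ near $A_*$, let $\Pi(A)\in\mathcal V$ be the spectral projection close to $\Pi$. The matrix $R=\Pi(A)+\Pi-I$ is invertible and satisfies $R\Pi=\Pi(A)R$, and $R^2$ commutes with both projections. Hence $J_\Pi=\operatorname{sign}R$ belongs to $\mathcal V$, depends smoothly on $A$, and satisfies

$$J_\Pi^2=I,\qquad J_\Pi\Pi J_\Pi=\Pi(A).$$

The matrix $J_\Pi AJ_\Pi\in\mathcal V$ commutes with $\Pi$, and so with $H_\Pi$. Therefore $\sum_\Pi J_\Pi H_\Pi J_\Pi$ is a smooth symmetrizer. Its value at $A_*$ is $\sum H_\Pi$.

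(ii) The eigenprojections $\Pi_j(A)$ are smooth. Take $\sum\Pi_j(A)^*H_*\Pi_j(A)$.

(iii) For $K\in\mathcal V$ and small $c\neq0$, the matrix $H(A_*+cK)K$ is Hermitian. Letting $c\to0$ shows that the constant $H_*$ is a symmetrizer.

(iv) In view of (ii) and (iii), we may assume that $I,A_*,K$ is a basis of $\mathcal V$. Near $A_*$, write $A=\lambda I+\rho(A_*+cK)$. Let $E_j(c)$ be the analytic eigenprojections of $A_*+cK$ from (5.3). For $c\ne0$ they are orthogonal for $H(A_*+cK)$, so the $E_j(0)$ are orthogonal for $H_*$. Take $\sum E_j(c)^*H_*E_j(c)$.

Thus $\gamma_0=\gamma_\infty$, and the last assertion follows from Parts I and II. ∎

The proof of (i), together with compactness of the sphere, gives an explicit test.

**Theorem 7.1.** *In case (i), all systems of class $\mathcal V$ are stable if and only if $\alpha<0$ and the following holds. For every unit $\omega$ and every eigenprojection $\Pi$ of $A_0(\omega)$, there is $H>0$ on the range of $\Pi$ which commutes with $\Pi\mathcal V\Pi$ and satisfies $\operatorname{Re}(H\Pi B_0\Pi)<0$ there.*

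If $\mathcal V$ consists of all Hermitian matrices, or of all real symmetric ones, then $H$ is scalar. If it consists of all real diagonal matrices, then $H$ is diagonal. These are the criteria stated in Section 1.

## Appendix

We give two examples, both with $s=1$.

**Example A.1. Frozen coefficients do not decide stability.** Let $A_{01}=0$, $K=\operatorname{diag}(1,-1,0)$, $\mathcal V=\operatorname{span}(I,K)$ and

$$B_0=-I+\frac32\begin{pmatrix}0&1&1\\1&0&1\\-1&-1&0\end{pmatrix}.$$

The eigenvalues of $i\xi K+B_0$ are $w-1$, where

$$w^3+(\xi^2+\tfrac94)w+\tfrac{27}4=0.$$

This cubic has one real root $-r$, with $0<r\le3/2$, and its other roots have real part $r/2$. Hence every constant perturbation from $\mathcal V$, of any size, satisfies the eigenvalue condition with $\delta=1/4$.

On the other hand, the value at $0$ of a continuous symmetrizer commutes with $K$, so it is diagonal. The vector $(1,1,0)^T$ then shows that $\gamma_0\ge1/2$. By Part II, arbitrarily small smooth perturbations from $\mathcal V$ produce growth at any rate below $1/2$. By Part I(b), all Hermitian perturbations which vanish at $u=0$ give stable systems.

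**Example A.2. A smooth dissipative symmetrizer is not necessary.** Let $A_{01}=A_*=\operatorname{diag}(0,0,0,1)$ and $B_0=-I+4e_1e_3^*$. Let $\mathcal V$ be the four-dimensional space spanned by $I$, $A_*$ and the matrices

$$K(a)=\begin{pmatrix}a_1&a_2&0&a_1\\a_2&-a_1&0&0\\0&0&0&a_1\\a_1&0&a_1&0\end{pmatrix},\qquad a=r(\cos\theta,\sin\theta).$$

Near $A_*$, its elements have the form $\lambda I+\rho(A_*+K(a))$. The vector $v=(v_1,v_2,1,v_4)^T$ is an eigenvector of $A_*+K(a)$, with eigenvalue $a_1v_4$, if

$$\begin{aligned}
v_1\cos\theta+v_2\sin\theta&=(v_1-1)v_4\cos\theta,\\
v_1\sin\theta-v_2\cos\theta&=v_2v_4\cos\theta,\\
v_4&=r(v_4^2-1-v_1)\cos\theta.
\end{aligned}$$

The implicit function theorem gives a solution which is smooth in $(r,\theta)$ and equals $e_3$ at $r=0$. It satisfies $v_1=r\cos^3\theta+O(r^2)$. The orthogonal projection $E$ onto $v$ is therefore Lipschitz in $a$.

Thus $H=I+8E$ is a Lipschitz symmetrizer. We have $H(A_*)=\operatorname{diag}(1,1,9,1)$ and $\operatorname{Re}H(A_*)B_0<0$. Put $A=A_*+\varepsilon A_{11}(x,t,0,\varepsilon)$. Then $H(A)_t$ and $(H(A)A)_x$ are $O(\varepsilon)$ almost everywhere. Integration by parts gives (3.2) for the form $(H(A)w,w)$, with some $\mu'<0$. By Theorem 4.1, every system of class $\mathcal V$ is stable.

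Now let $\tilde H$ be a smooth symmetrizer at $A_*$. Let $\Pi(a)$ be the spectral projection of $A_*+K(a)$ for its three small eigenvalues. Then $\tilde H(A_*)$ commutes with $A_*$ and with

$$\lim_{r\to0}\frac{(A_*+K(a))\Pi(a)}r=\Pi(0)K(\cos\theta,\sin\theta)\Pi(0)$$

for every $\theta$. Hence $\tilde H(A_*)=\operatorname{diag}(h,h,h',h'')$.

For small $r>0$ the small eigenvalues are $\pm r+O(r^2)$ and $O(r^2)$, so they are simple. Therefore $v$ is also an eigenvector of $\tilde H(A_*+K(a))$. The first component of this relation gives

$$\tilde H_{13}=(h'-h)\,r\cos^3\theta+o(r).$$

Since $r\cos^3\theta$ is not linear in $a$, differentiability forces $h=h'$. The eigenvector $e_1+e_3$ of $A_*$ then shows that $\gamma_\infty\ge1$, although the class is stable. In particular, the bound on the dimension in Part III(iv) cannot be raised.
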